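\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Critical coupling for global burst synchronization in clustered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the critical coupling for global synchronization in the Kuramoto description of bursting neurons on a network of small-world clusters of size $L$. Starting from nearly equal phases, the least coupling at which the network locks with a prescribed high coherence is given asymptotically by two nested self-consistency equations, without fitted constants. The proof covers polylogarithmic degrees and every intercluster probability $p_o$ above the connectivity threshold. The known law, a constant divided by the mean degree, holds if and only if $p_o\gg p_i/\sqrt L$, where $p_i$ is the intracluster probability. In that range the transition is abrupt. For smaller $p_o$ the critical coupling is random and of order $1/(p_oL^{3/2})$, and the transition is smooth. For two clusters we obtain the limiting transition curve in closed form.
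\end{abstract}

\maketitle

\section{Introduction}

Neurons in the brain are grouped in modules, with many connections inside each module and few between them. Many of these neurons fire in bursts. When the bursts are nearly periodic each neuron can be assigned a phase, and one may ask how strong the coupling must be to align the phases over the whole network.

Batista {\it et al.} \cite{batista} studied this question for Rulkov neurons on $M$ small-world clusters of $L$ nodes, with $N=ML$. They approximated the burst phases by a Kuramoto model. Following Guan {\it et al.} \cite{guan}, they described the coupling at which the time-averaged order parameter reaches $0.95$ by
\begin{equation}\label{old}
\varepsilon_c=\frac{C}{p_i(L-1)+p_o(N-L)},
\end{equation}
fitting $C$ and an additive offset to simulations. They also observed an abrupt transition for large $p_o$ and a smooth one for small $p_o$. Equation (\ref{old}) cannot hold for all $p_o$, since it stays finite when the clusters are disconnected.

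The closest later theory is that of Skardal and Restrepo \cite{skardal}. They obtained local and global order parameters for continuum communities with Lorentzian frequencies, and noted that sampling can make the mean frequencies of the communities differ. Modules are also treated as single oscillators in Ref.~\cite{modules}, and sample-to-sample fluctuations at the onset of synchrony are analyzed in Ref.~\cite{hong}. These works rely on an ansatz or an approximation. Among rigorous results, the locking threshold has been bounded on complete and dense graphs \cite{dorfler,ling}, and Bramburger and Holzer \cite{bramburger} obtained it asymptotically on dense random graphs from the graphon limit. That approach does not reach $p_o/p_i\to0$, where the limiting graphon is disconnected. The theorems on globally synchronizing sparse graphs \cite{abdalla} concern identical oscillators, which have no critical coupling.

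We prove a law for the critical coupling of the phase model on the finite random network, over infinite time, for all $p_o$ down to the connectivity threshold. It supplies the constant in Eq.~(\ref{old}), shows that this equation fails for $p_o\lesssim p_i/\sqrt L$, and gives its replacement. The same crossover separates abrupt from smooth transitions. The reason is that the mean frequencies of the clusters differ by about $L^{-1/2}$, and only intercluster links can compensate for this difference.

\section{Clustered networks}

The nodes form $M\ge2$ clusters $V_1,\dots,V_M$ of size $L$. Each cluster is a Newman--Watts network \cite{newman}: a ring with links to nearest and next-nearest neighbors, in which every other pair is linked with probability $p_i$. Nodes of different clusters are linked with probability $p_o$. Links are undirected and independent, and $A$ is the adjacency matrix. We put
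\begin{equation}
d=p_iL+p_o(N-L),\qquad g=p_oN,\qquad \gamma=\frac{g\sqrt L}{d},\qquad \ell=\ln L .
\end{equation}
Up to a bounded term, $d$ is the mean degree. We fix $M$ and let $L\to\infty$. The probabilities may depend on $L$ in any way such that
\begin{equation}\label{hyp}
d\ge \ell^{6},\qquad p_oL^2\to\infty .
\end{equation}
The second condition is necessary for the network to be connected with probability tending to one.

{\it Phase dynamics:} As in Ref.~\cite{batista}, the burst phases obey
\begin{equation}\label{kur}
\dot\phi_j=\omega_j+\varepsilon\sum_{k=1}^N A_{jk}\sin(\phi_k-\phi_j).
\end{equation}
We regard the phases as real numbers. The frequencies are independent of each other and of the links. Their common law $\nu$ is symmetric and has variance $\sigma^2>0$, and $[-\Delta,\Delta]$ is the smallest interval that supports it. Let $\bar\omega$ be the mean frequency of the network, and set
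\[
\Omega_a=\frac1L\sum_{j\in V_a}\omega_j-\bar\omega,\qquad
D=\max_{a,b}|\Omega_a-\Omega_b|,\qquad D_-=\min_{a\ne b}|\Omega_a-\Omega_b| .
\]
By the central limit theorem, $(\sqrt L\,\Omega_a)_a$ converges in law to $(\sigma(Z_a-\bar Z))_a$, where the $Z_a$ are independent standard Gaussians with average $\bar Z$.

A solution {\it locks} if all its phase differences converge. In the frame rotating at $\bar\omega$, Eq.~(\ref{kur}) is the gradient flow of a real analytic function and conserves $\sum_j\phi_j$. Bounded trajectories of analytic gradient flows converge to equilibria \cite{loja}. Hence, as in Ref.~\cite{dong}, {\it a solution with bounded phase differences locks}.

{\it Typical networks:} ``With high probability'' means with probability tending to one. Constants $C,c>0$ may depend on $M$, $\nu$ and the numbers $\xi,K_0,\eta$ fixed below. All terms $o(1)$ are uniform in time, in $\varepsilon$ and in the initial condition. Let $P_{jk}=p_i$ when $j,k$ are in the same cluster and $P_{jk}=p_o$ otherwise. The following hold with high probability.

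(N1) $\|A-P\|\le C\sqrt{d\ell}$. The numbers of neighbors of each node inside and outside its cluster are within $C\sqrt{d\ell}$ of $p_iL$ and $p_o(N-L)$, respectively.

(N2) For every node $j$ and every monotone $h:[-\Delta,\Delta]\to[-1,1]$,
\[
\Big|\sum_kA_{jk}h(\omega_k)-d\int h\,d\nu\Big|\le C\sqrt{d\ell}.
\]

(N3) Uniformly over $h$ with $|h|\le C$ and Lipschitz constant at most $C$, and for $a\neq b$, both
\[
\frac1{L^2}\sum_{j,k\in V_a}h(\omega_j,\omega_k)\qquad\text{and}\qquad
\frac1{p_oL^2}\sum_{j\in V_a,\,k\in V_b}A_{jk}h(\omega_j,\omega_k)
\]
equal $\iint h\,d\nu\,d\nu+o(1)$.

(N4) $0<D_-\le D\le L^{-1/3}$.

For (N1) we use Bernstein's inequality \cite{tropp}: if $Y_m$ are independent centered symmetric $n\times n$ matrices with $\|Y_m\|\le1$ and $\|\sum\mathbb EY_m^2\|\le v$, then $\mathbb P(\|\sum Y_m\|\ge t)\le2n\exp[-t^2/(2v+2t/3)]$. Take one term per possible random link, with $v=d$, and note that $\|\mathbb EA-P\|\le5$. The case $n=1$ and a union bound give the degrees.

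For (N2), write $\omega_k$ as a nondecreasing function of a uniform variable $U_k$. The number of neighbors of $j$ with $U_k\le y$ is a sum of independent indicators with mean $dy+O(1)$. Bernstein's inequality controls it for all $j$ and all $y\in\{0,1/L,\dots,1\}$, and monotonicity extends the bound to every $y$. Up to a constant, a monotone function is a mixture of step functions, so (N2) follows.

In (N3), for fixed $h$, the mean square errors are $O(1/L+1/(p_oL^2))$. Uniformity follows by covering the family of functions with a finite net in the supremum norm. The central limit theorem gives (N4).

The eigenvalues of $P$ are $d$ (on constant vectors), $d-g$ and $0$. By (N1), the spectral gap $\lambda_2$ of the graph Laplacian therefore satisfies
\begin{equation}\label{gap}
\lambda_2\ge\min(d,g)-C\sqrt{d\ell}\ \text{ for the network},\qquad
\lambda_2\ge p_iL-C\sqrt{d\ell}\ \text{ for a cluster}.
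\end{equation}

\section{Global synchronization of the burst phases}

{\it Order parameter:} We measure coherence by
\[
R(t)=\Big|\frac1N\sum_je^{\ii\phi_j(t)}\Big|,\qquad
\bar R=\limsup_{T\to\infty}\frac1T\int_0^TR\,dt .
\]
Fix a threshold $\xi$ and an initial condition. As in Ref.~\cite{batista}, $\varepsilon_c$ is the infimum of the couplings for which $\bar R\ge\xi$. We write $\varepsilon_{\rm lock}\ge\varepsilon_c$ for the infimum of those for which, in addition, the solution locks.

{\it Self-consistency:} Let $\mu$ be a law with mean zero, and let $\Delta_\mu>0$ be the largest $|\omega|$ in its support. For $u\ge\Delta_\mu$ and $K>0$ define
\[
f_\mu(u)=\int\sqrt{1-\frac{\omega^2}{u^2}}\,d\mu,\qquad
Q_\mu(K)=2\iint\min\Big\{\frac{|\omega-\omega'|}{2K},s_0\Big\}^2d\mu\,d\mu,\qquad s_0=0.48 .
\]
Let $r_\mu(K)$ be the largest solution of $x=f_\mu(Kx)$, or zero if there is none. This is the classical equation for a locked all-to-all population \cite{ermentrout}. We need four properties.

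(S1) If $f_\mu(Kx)\ge x$, then $r_\mu(K)\ge x$. This is the intermediate value theorem. In particular $r_\mu$ is nondecreasing.

(S2) If $r_\mu(K)>0$ and $\lambda\ge1$, then $1-r_\mu(\lambda K)\le\lambda^{-2}[1-r_\mu(K)]$. Indeed, convexity of $1-\sqrt{1-y}$ gives $1-f_\mu(\lambda u)\le\lambda^{-2}[1-f_\mu(u)]$, and (S1) applies.

(S3) The ratio $u/f_\mu(u)$ is strictly increasing for $u>\sqrt2\Delta_\mu$. Indeed, $f_\mu-uf_\mu'=\int(1-2y)(1-y)^{-1/2}d\mu$ with $y=\omega^2/u^2$.

(S4) $r_\mu(K)^2\le1-Q_\mu(K)$. This is clear if $r_\mu=0$. Otherwise the phases $\alpha=\arcsin[\omega/(Kr_\mu)]$ satisfy $r_\mu^2=1-2\iint\sin^2\frac{\alpha-\alpha'}2\,d\mu\,d\mu$ and $|\omega-\omega'|\le2K|\sin\frac{\alpha-\alpha'}2|$.

We call $\xi\in[0.9,1)$ {\it admissible} if there is $K_0$ such that
\begin{equation}\label{adm}
u_0:=K_0r_\nu(K_0)>\sqrt2\,\Delta,\qquad Q_\nu(K_0)>1-\xi^2 .
\end{equation}
Every $\xi$ close enough to one is admissible. By (S3) and (S4), $r_\nu$ is continuous and strictly increasing on $[K_0,\infty)$, with $r_\nu(K_0)<\xi$. So there is a unique $K_\xi>K_0$ with $r_\nu(K_\xi)=\xi$.

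For uniform $\nu$, the threshold $\xi=0.95$ of Ref.~\cite{batista} is admissible with $K_0=1.8\Delta$. First, $f_\nu(\sqrt2\Delta)=\sqrt2(2+\pi)/8>0.9$, so $r_\nu(K_0)\ge0.9$ by (S1). Second, with $b=\Delta/K_0=5/9$,
\[
Q_\nu(K_0)=4\int_0^{s_0}y(1-y/b)^2dy>0.101>1-0.95^2 .
\]
In this case $K_\xi\approx1.97\Delta$.

{\it Critical coupling:} Let $\hat\nu$ give mass $1/M$ to each $\Omega_a$, and write $\hat f=f_{\hat\nu}$ and $\rho=r_{\hat\nu}$. Define
\begin{equation}\label{law}
r=r_\nu(\varepsilon d),\qquad \kappa=\varepsilon g r^2,\qquad G(\varepsilon)=r\,\rho(\kappa),\qquad
\varepsilon_*=\inf\{\varepsilon:G(\varepsilon)\ge\xi\},
\end{equation}
with $G=0$ when $r=0$. Here $r$ is the coherence inside a cluster, $\kappa$ the effective coupling between clusters, and $\rho(\kappa)$ their mutual coherence. Finally, define $\beta>0$ and $\delta_0>0$, both independent of $L$, by
\[
2\arcsin(\Delta/u_0)=\pi/2-3\beta,\qquad \delta_0=\min(\beta,M^{-2}).
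\]

\begin{theorem}\label{main}
Assume (\ref{hyp}), let $\xi$ be admissible, and fix $\eta\in(0,1)$. With high probability, the following hold for all $\varepsilon>0$ and all initial phases lying in an arc of length $\delta_0$.
\begin{enumerate}
\item[(i)] If $\varepsilon\ge(1+\eta)\varepsilon_*$, the solution locks and $\bar R>\xi$.
\item[(ii)] If $\varepsilon\le(1-\eta)\varepsilon_*$, the solution does not lock with $\bar R\ge\xi$.
\item[(iii)] Suppose that $M(1-\xi^2)\le0.46$ or that $\gamma\to\infty$. If $\varepsilon\le(1-\eta)\varepsilon_*$, then $\bar R<\xi$.
\item[(iv)] If $\varepsilon\le\max(K_0/d,D_-/g)$, then $\bar R<\xi$. For $\varepsilon\le K_0/d$ this holds for every initial condition.
\end{enumerate}
\end{theorem}

Thus $\varepsilon_{\rm lock}/\varepsilon_*\to1$ in probability for every $M$, and $\varepsilon_c/\varepsilon_*\to1$ under either condition in (iii). The first condition includes $\xi=0.95$ with $M=2$ and $M=4$, the values used in Ref.~\cite{batista}.

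We record two properties of $G$. Applying (S2) to both factors and expanding the product gives
\begin{equation}\label{strict}
G(\lambda\varepsilon)\ge G(\varepsilon)+(1-\lambda^{-2})^2[1-G(\varepsilon)]\qquad(\lambda\ge1,\ G(\varepsilon)>0).
\end{equation}
Also $\hat f(2D)\ge1/2$, so $\rho(4D)\ge1/2$, and (S2) gives $1-\rho(\kappa)\le8D^2/\kappa^2$ for $\kappa\ge4D$. Since $Dd/g=\sqrt LD/\gamma$, it follows that
\begin{equation}\label{size}
K_\xi/d\le\varepsilon_*\le C\max(1/d,\,D/g),\qquad d\,\varepsilon_*\to K_\xi\ \text{ in probability if }\gamma\to\infty .
\end{equation}
The rest of this section proves Theorem~\ref{main}, on the event where (N1)--(N4) hold and for large $L$.

{\it Weak coupling:} We first bound the coherence that any common field can sustain. The proof uses the auxiliary function method for time averages \cite{tobasco}.

\begin{lemma}\label{pair}
Let $\dot\theta_j=w_j+\operatorname{Im}(H(t)e^{-\ii\theta_j})+e_j(t)$ for $j=1,\dots,n$, where $|H|\le K$ and $n^{-1}\sum_j|e_j|\le\zeta K$. If $\mu$ is the empirical law of the $w_j$, then
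\[
\limsup_{T\to\infty}\frac1T\int_0^T\Big|\frac1n\sum_je^{\ii\theta_j}\Big|^2dt\le1-Q_\mu(K)+2\zeta .
\]
\end{lemma}

{\it Proof.} Take a pair with $w=(w_j-w_k)/2\ge0$, and put $z=(\theta_j-\theta_k)/2$. Then $\dot z=w-x(t)\sin z+e$, where $|x|\le K$ and $e=(e_j-e_k)/2$. Let $K'=\max(K,w/s_0)$ and $s=w/K'=\min(w/K,s_0)$. Define
\[
h(z)=\begin{cases}s+|\sin z|,&|\sin z|<s,\\ -q\,(|\sin z|-s),&|\sin z|\ge s,\end{cases}
\qquad
q=\frac{s\arcsin s+1-\sqrt{1-s^2}}{\sqrt{1-s^2}-s(\pi/2-\arcsin s)} .
\]
This choice of $q$ makes the mean of $h$ zero, so the primitive of $h$ is bounded. The inequality $q\le1$ is equivalent to $1+\pi s/2\le2\sqrt{1-s^2}$. It holds for $s\le s_0$, since at $s_0$ the left side is below $1.7540$ and the right side is above $1.7545$. In particular $|h|\le1$.

The quantity $w-x\sin z$ lies between $K'(s-|\sin z|)$ and $K'(s+|\sin z|)$. Using the lower bound where $h>0$ and the upper bound where $h\le0$, we get
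\[
h(z)\dot z/K'\ge s^2-\sin^2z-|e|/K .
\]
The time average of the left side tends to zero. Now average over all pairs and use $|n^{-1}\sum_je^{\ii\theta_j}|^2=1-2n^{-2}\sum_{j,k}\sin^2\frac{\theta_j-\theta_k}2$. \hfill$\square$

Suppose $\varepsilon d\le K_0$. The nodes of one cluster share the field $H=\varepsilon\sum_kP_{jk}e^{\ii\phi_k}$, and $|H|\le K_0$. The remainders satisfy $N^{-1}\sum_j|e_j|\le\varepsilon\|A-P\|=o(1)$. Moreover, $R^2$ is at most the average of the squared order parameters of the clusters. Lemma~\ref{pair}, (N3) and (\ref{adm}) then give, for every solution,
\begin{equation}\label{weak}
\bar R^2\le1-Q_\nu(K_0)+o(1)<\xi^2\qquad(\varepsilon d\le K_0).
\end{equation}
This settles the theorem for $\varepsilon d\le K_0$, a range in which (i) is empty by (\ref{size}). From now on $K=\varepsilon d>K_0$.

{\it Locking inside the clusters:} Write $\osc x=\max_jx_j-\min_jx_j$.

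\begin{lemma}\label{lin}
On a graph with at most $N$ nodes and spectral gap $\lambda_2>0$, let
\[
\dot x_j=\varepsilon\sum_kA_{jk}w_{jk}(t)(x_k-x_j)+e_j(t),\qquad w_{jk}=w_{kj}\ge\sin\beta,\quad |e_j|\le E .
\]
Put $\tau=1/(\varepsilon\lambda_2\sin\beta)$. Then $\osc x(t)\le\min(1,2\sqrt Ne^{-t/\tau})\osc x(0)+CE\tau\ell$.
\end{lemma}

{\it Proof.} The propagator of the homogeneous equation is doubly stochastic, so it does not increase $\osc$. It also contracts the Euclidean norm of vectors with zero sum at rate $1/\tau$. Over a time $t$ it therefore multiplies $\osc$ by at most $\min(1,2\sqrt Ne^{-t/\tau})$. This function has integral $\tau[1+\ln(2\sqrt N)]$, and variation of constants gives the claim. \hfill$\square$

We compare the network with two mean-field solutions. The first is the stationary profile $\alpha(\omega)=\arcsin[\omega/(Kr)]$. The second solves
\[
\partial_t\chi(\omega,t)=\omega-Km(t)\sin\chi,\qquad m(t)=\int\cos\chi\,d\nu,\qquad\chi(\omega,0)=0 .
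\]
For any prescribed continuous $m(t)\in[r,1]$, scalar comparison shows that $\chi$ is odd and nondecreasing in $\omega$, with $|\chi|\le|\alpha|$. Then $\int\cos\chi\,d\nu$ lies again in $[r,1]$. Picard iteration therefore yields a self-consistent solution with these properties.

Let $\vartheta$ denote either $\alpha$ or $\chi$. It is monotone in $\omega$, and its values differ by at most $\pi/2-3\beta$, because $Kr\ge u_0$. Since $\nu$ is symmetric,
\begin{equation}\label{mf}
\partial_t\vartheta(\omega)=\omega+K\int\sin[\vartheta(\omega')-\vartheta(\omega)]\,d\nu(\omega').
\end{equation}

We distinguish two cases. In {\it case A}, $g\ge d\ell^{-5/4}$, and we treat the whole network as one block. In {\it case B}, $g<d\ell^{-5/4}$, and each cluster is a block. Put $\vartheta_j=\vartheta(\omega_j)$ and $x_j=\phi_j-\vartheta_j$. Subtracting (\ref{mf}) from (\ref{kur}) gives
\[
\dot x_j=\varepsilon\sum_{k\in\text{block of }j}A_{jk}\big[\sin(\phi_k-\phi_j)-\sin(\vartheta_k-\vartheta_j)\big]+e_j .
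\]
The term $e_j$ contains the error in (N2) and the links that leave the block. By (N1), (N2) and (\ref{gap}), we may take
\[
\text{A: }\ E=C\varepsilon\sqrt{d\ell},\quad\lambda_2\ge\tfrac12d\ell^{-5/4};\qquad\quad
\text{B: }\ E=C\varepsilon(\sqrt{d\ell}+g),\quad\lambda_2\ge\tfrac12d .
\]
In both cases $d\ge\ell^6$ implies $E\tau\ell\le C\ell^{-1/4}$. As long as the phase differences in a block are at most $\pi/2-\beta$, the square bracket equals $w_{jk}(x_k-x_j)$ with $w_{jk}=w_{kj}\ge\sin\beta$, so Lemma~\ref{lin} applies.

First take $\vartheta=\chi$, for which $\osc x(0)\le\beta$. While $\osc x\le2\beta$ on a block, the lemma applies and gives $\osc x\le\beta+C\ell^{-1/4}<2\beta$. By continuity, the phase differences in each block stay below $\pi/2-\beta$ for all time. We may now take $\vartheta=\alpha$, and obtain on each block
\begin{equation}\label{profile}
\osc\,(\phi-\alpha)\le C\ell^{-1/4}\qquad\text{for }t\ge T_0:=C\tau\ell .
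\end{equation}

In case A the solution therefore locks, and $\bar R=r+o(1)$ by (N3). Also $\kappa\ge c\ell^{-5/4}\gg D$, so $\rho(\kappa)=1-o(1)$. Hence
\begin{equation}\label{caseA}
\text{in case A the solution locks, and }\bar R=G(\varepsilon)+o(1).
\end{equation}

{\it Phase reduction:} In case B, define the cluster phases by $\psi_a=L^{-1}\sum_{j\in V_a}(\phi_j-\alpha_j)-\bar\omega t$. The forces inside a cluster cancel in pairs, so
\begin{equation}\label{exact}
\dot\psi_a=\Omega_a+\frac\varepsilon L\sum_{j\in V_a,\,k\notin V_a}A_{jk}\sin(\phi_k-\phi_j).
\end{equation}
This cancellation removes the error $E$, which can be much larger than $\Omega_a$. Insert (\ref{profile}) and use (N3) together with $\iint e^{\ii(\alpha'-\alpha)}d\nu\,d\nu=r^2$. For $t\ge T_0$ we find
\begin{equation}\label{red}
\dot\psi_a=\Omega_a+\frac\kappa M\sum_b\sin(\psi_b-\psi_a)+e_a,\qquad|e_a|\le o(1)\,\kappa,\qquad\sum_ae_a=0,
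\end{equation}
and
\begin{equation}\label{RX}
R=rX+o(1),\qquad\text{where } Xe^{\ii\Psi}=\frac1M\sum_ae^{\ii\psi_a}.
\end{equation}
By (\ref{exact}) and (N3), $|\dot\psi_a|\le D+2\varepsilon g$ at all times. Since $T_0\le C\ell/K$, the cluster phases move by at most $C\ell(D+g/d)=o(1)$ before $T_0$. Therefore
\begin{equation}\label{start}
\osc\psi(T_0)\le\delta_0+o(1).
\end{equation}

{\it Above the critical coupling:} We prove (i). Let $\varepsilon\ge(1+\eta)\varepsilon_*$. By (\ref{strict}), $G(\varepsilon/(1+\eta/3))\ge\xi+2c_1$ for a constant $c_1>0$. In case A the claim follows from (\ref{caseA}), so consider case B.

Put $\kappa_1=\kappa/(1+\eta/3)$ and $v_1=\kappa_1\rho(\kappa_1)$. Then $r\hat f(v_1)=r\rho(\kappa_1)\ge\xi+2c_1$. Choose a constant $C_1\ge2$ so large that $\hat f(C_1D)\ge1-c_1$, and set
\[
v_0=\min(v_1,2D),\qquad v_2=\min(v_1,C_1D),\qquad\kappa_v=v/\hat f(v).
\]
For $v\in[v_0,v_2]$ we have $\hat f(v)\ge1/2$. Together with (S3), this gives
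\begin{equation}\label{vs}
\kappa_v\le\min(\kappa_1,\,2C_1D),\qquad r\hat f(v_2)\ge\xi+c_1 .
\end{equation}

For $y\in\mathbb R^M$ and $1\le n<M$, let $S_n(y)$ be the sum of the $n$ largest entries of $y$ after its mean has been subtracted. If the entries are in decreasing order, then $S_n(y)=M^{-1}\sum_{a\le n<b}(y_a-y_b)$. Hence
\begin{equation}\label{Sn}
\osc y/M\le S_n(y)\le M\osc y/4 .
\end{equation}
Label the clusters so that $\Omega_1\ge\dots\ge\Omega_M$, put $\psi^v_a=\arcsin(\Omega_a/v)$, and define
\[
\Pi_v=\{\psi:\ S_n(\psi)\le S_n(\psi^v)\ \text{for }1\le n<M\}.
\]
Up to a common shift of the phases, this is the permutohedron of vectors majorized by $\psi^v$. Permutohedra in the space of frequencies appear in the locking conditions of Ref.~\cite{bronski}; here they serve as trapping regions for the phases. We use Karamata's inequality \cite{marshall}: if $y$ is majorized by $y'$ and $h$ is concave on an interval containing the entries of $y'$, then $\sum h(y_a)\ge\sum h(y'_a)$.

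We claim that the velocity (\ref{red}) points strictly inward on the boundary of $\Pi_v$, for every $v\in[v_0,v_2]$. Take $\psi\in\Pi_v$, shifted to have the same mean as $\psi^v$. Suppose that the constraint with index $n$ is an equality, and let $I$ index $n$ largest entries of $\psi$. Then $(\psi_a)_{a\in I}$ is majorized by $(\psi_a^v)_{a\le n}$, and $(\psi_b)_{b\notin I}$ is majorized by $(\psi_b^v)_{b>n}$. All differences between the two groups lie in $[0,\pi]$, where the sine is concave. Applying Karamata's inequality to each group in turn,
\[
\frac1M\sum_{a\in I,\,b\notin I}\sin(\psi_a-\psi_b)\ge\frac1M\sum_{a\le n<b}\sin(\psi^v_a-\psi^v_b)=\frac{S_n(\Omega)}{\kappa_v}.
\]
The equality holds because $\sum_b\sin\psi_b^v=0$, so that $M^{-1}\sum_b\sin(\psi_a^v-\psi_b^v)=\Omega_a/\kappa_v$. Using (\ref{vs}) and (\ref{Sn}),
\[
\sum_{a\in I}\dot\psi_a\le S_n(\Omega)\Big(1-\frac\kappa{\kappa_v}\Big)+o(1)\kappa
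\le-\frac{\kappa-\kappa_1}{2C_1M}+o(1)\kappa<0 .
\]
Since $\sum_a\psi_a$ is conserved, this proves the claim.

We have $\osc\psi^{v_0}\ge D/v_0\ge1/2$. So (\ref{start}), (\ref{Sn}) and $\delta_0\le M^{-2}$ show that $\psi(T_0)\in\Pi_{v_0}$, and $\psi$ remains there. All phase differences of the network are then bounded, and the solution locks.

The limit $\psi^\infty$ satisfies (\ref{red}) with zero velocity. By the claim, it lies on the boundary of no $\Pi_v$ with $v\in[v_0,v_2]$. The function $\max_n[S_n(\psi^\infty)-S_n(\psi^v)]$ is continuous in $v$, is nonpositive at $v_0$ and never vanishes. Hence $\psi^\infty\in\Pi_{v_2}$. Karamata's inequality for the cosine on $[-\pi/2,\pi/2]$ gives $X\ge\hat f(v_2)$ in the limit. By (\ref{RX}) and (\ref{vs}), $\bar R\ge\xi+c_1-o(1)>\xi$. This proves (i).

{\it Below the critical coupling:} To prove (ii), let $\varepsilon\le(1-\eta)\varepsilon_*$ and suppose that the solution locks with $\bar R\ge\xi$. Put $\lambda=(1-\eta/2)^{-1/3}$. We show that
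\begin{equation}\label{almost}
G(\lambda^2\varepsilon)\ge\xi-o(1).
\end{equation}
In case A this follows from (\ref{caseA}). In case B the limit state has $rX\ge\xi-o(1)$, and (\ref{red}) gives $|\Omega_a|\le\kappa X[\,|\sin(\psi_a-\Psi)|+o(1)]$. Thus $\hat f(\lambda\kappa X)$ is defined, and
\[
\hat f(\lambda\kappa X)\ge\frac1M\sum_a|\cos(\psi_a-\Psi)|-o(1)\ge X-o(1)=:X'.
\]
Since $\lambda X'\ge X$, we get $\hat f(\lambda^2\kappa X')\ge X'$. So $\rho(\lambda^2\kappa)\ge X'$ by (S1), which proves (\ref{almost}). Now (\ref{strict}) yields $G(\lambda^3\varepsilon)\ge\xi$. This contradicts $\lambda^3\varepsilon<\varepsilon_*$, and (ii) follows.

For (iii) it suffices, by (ii), to show that the solution either locks or has $\bar R<\xi$. In case A it locks. In case B, suppose first that $\kappa\ge D/(2s_0)=25D/24$. We use the standard diameter estimate \cite{dorfler}. Whenever $\osc\psi=\pi/2$, the inequality $\sin y+\sin(\pi/2-y)\ge1$ on $[0,\pi/2]$ shows that each extreme phase difference has derivative at most $D-\kappa+o(1)\kappa<0$. By (\ref{start}), $\osc\psi$ stays below $\pi/2$, so the solution locks.

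If $\gamma\to\infty$, this is the only possibility with high probability, since $\kappa/D\ge c\gamma/(\sqrt LD)$. It remains to treat $\kappa<D/(2s_0)$ when $M(1-\xi^2)\le0.46$. Apply Lemma~\ref{pair} to (\ref{red}), with $H=\kappa Xe^{\ii\Psi}$ and the bound $D/(2s_0)$ on $|H|$. The extreme pair contributes $D^2$ to $\sum_{a<b}(\Omega_a-\Omega_b)^2$. Each other cluster, paired with the two extreme ones, contributes at least $D^2/2$. Therefore
\[
Q_{\hat\nu}\Big(\frac D{2s_0}\Big)=\frac{4s_0^2}{M^2D^2}\sum_{a<b}(\Omega_a-\Omega_b)^2\ge\frac{2s_0^2}M=\frac{0.4608}M ,
\]
and $\bar R^2\le1-0.4608/M+o(1)<\xi^2$. This proves (iii).

For (iv), by (\ref{weak}) we may assume $K_0/d<\varepsilon\le D_-/g$. Then (N4) puts us in case B, and $\kappa\le D_-$. We have $Q_{\hat\nu}(D_-)=2s_0^2(1-1/M)>0.23>1-\xi^2$, so Lemma~\ref{pair} gives $\bar R<\xi$. The proof of Theorem~\ref{main} is complete.

\section{Abrupt and smooth transitions to synchrony}

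Reference \cite{batista} describes the transition by how often the time-averaged order parameter exceeds $\xi$ in an ensemble of networks. We take an infinite averaging time, start from equal phases, and define
\[
F(\varepsilon)=\mathbb P(\bar R\ge\xi),
\]
where the probability is over links and frequencies. We keep the hypotheses of Theorem~\ref{main}. Since
\[
\frac1\gamma=\frac{p_i}{Mp_o\sqrt L}+\frac{1-1/M}{\sqrt L},
\]
the condition $\gamma\to\infty$ is equivalent to $p_o\gg p_i/\sqrt L$.

{\it Abrupt transition:} Let $\gamma\to\infty$. For every $M$, parts (i) and (iii) and Eq.~(\ref{size}) give, in probability,
\begin{equation}\label{abrupt}
\varepsilon_c=\frac{K_\xi+o(1)}{p_iL+p_o(N-L)} .
\end{equation}
They also show that $F(K/d)$ tends to $0$ for $K<K_\xi$ and to $1$ for $K>K_\xi$. Thus Eq.~(\ref{old}) holds with $C=K_\xi$, and $F$ becomes a step function.

{\it Smooth transition:} Let $\gamma$ stay bounded. For every $M$, parts (i) and (iv) and Eq.~(\ref{size}) give, with high probability,
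\begin{equation}\label{smooth}
\sqrt LD_-\le Mp_oL^{3/2}\,\varepsilon_c\le C\max(\gamma,\sqrt LD).
\end{equation}
The Gaussian limits of $\sqrt LD_-$ and $\sqrt LD$ are almost surely positive and finite. So $\varepsilon_c$ is of order $1/(p_oL^{3/2})$.

Fix any sufficiently large $y$, and let $\varepsilon=y/(g\sqrt L)$. With probability bounded away from zero, $\sqrt LD_-\ge y$, and then $\bar R<\xi$ by (iv). Also with probability bounded away from zero, $\sqrt LD$ is so small that (i) applies. Hence $F(y/(g\sqrt L))$ stays bounded away from both $0$ and $1$, for each $y$ in a half-line. No step forms.

By (\ref{smooth}), $d\,\varepsilon_c\ge\sqrt LD_-/\gamma$, which exceeds any given constant with probability bounded away from zero. Passing to subsequences, we conclude that {\it $d\,\varepsilon_c$ converges in probability to a constant if and only if $p_o\gg p_i/\sqrt L$.} If $\gamma\to0$, Eq.~(\ref{old}) underestimates the critical coupling by a diverging factor, of order $1/\gamma$.

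{\it Two clusters:} For $M=2$, part (iii) applies to every admissible $\xi$. The equation for $\rho$ reads $D=2\kappa\rho\sqrt{1-\rho^2}$, and its right side decreases for $\rho\ge1/\sqrt2$. So $G(\varepsilon)\ge\xi$ exactly when $r>\xi$ and
\begin{equation}\label{two}
|\Omega_1-\Omega_2|\le2\,\varepsilon g\,\xi\sqrt{r_\nu(\varepsilon d)^2-\xi^2}.
\end{equation}
Suppose $\gamma\to\gamma_0\in[0,\infty)$. The variable $\sqrt L(\Omega_1-\Omega_2)$ is asymptotically Gaussian with variance $2\sigma^2$. At $\varepsilon=y/(g\sqrt L)$, the probability of (\ref{two}) therefore has a limit that is continuous in $y$. Letting $\eta\to0$ in (i) and (iii), we obtain
\begin{equation}\label{erf}
F\Big(\frac y{2p_oL^{3/2}}\Big)\longrightarrow
\operatorname{erf}\Big(\frac{y\,\xi}{\sigma}\sqrt{\big[r_\nu(y/\gamma_0)^2-\xi^2\big]_+}\Big),
\end{equation}
where $[x]_+=\max(x,0)$ and $r_\nu(\infty)=1$. Each sample has a sharp threshold, by (i) and (iii). The ensemble curve is smooth because this threshold varies from sample to sample.

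\section{Conclusions}

For the phase model of bursting neurons on clustered networks, the coupling needed to lock with coherence $\xi$ is asymptotically the number $\varepsilon_*$ of Eq.~(\ref{law}), for any fixed number of clusters and throughout the range (\ref{hyp}). For $p_o\gg p_i/\sqrt L$ it is set by the mean degree, and the transition is abrupt. For $p_o\lesssim p_i/\sqrt L$ it depends on the random mismatch between the mean frequencies of the clusters, and the transition is smooth.

The results have three limitations. First, they concern the Kuramoto description. We do not justify the reduction from the Rulkov map, and the clusters simulated in Ref.~\cite{batista}, of mean degree about five, are too sparse for (\ref{hyp}). Second, apart from the bound (\ref{weak}), they concern initial phases in an arc of fixed length. Third, when $M(1-\xi^2)>0.46$ and $\gamma$ is bounded, we do not exclude that $\bar R$ reaches $\xi$ while some clusters drift. In that case we obtain the exact asymptotics of $\varepsilon_{\rm lock}$, but only the order of magnitude (\ref{smooth}) of $\varepsilon_c$.

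\end{document}
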